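\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{boxedminipage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\classNP}{\ensuremath{\mathrm{NP}}}
\newcommand{\classFPT}{\ensuremath{\mathrm{FPT}}}
\newcommand{\classW}[1]{\ensuremath{\mathrm{W}[#1]}}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title{Cleaning Graphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The \textsc{Cleaning} problem asks, for graphs $G$ and $H$, whether $G$ can be made isomorphic to $H$ by deleting $k=|V(G)|-|V(H)|$ vertices. It is known to be \classFPT\ when parameterized by $k$ if $H$ is a tree, if both graphs are interval graphs, and if both are planar and $H$ is 3-connected. For graphs of bounded degree, Luks's isomorphism test solves it in time $n^{k+O(1)}$. We show that this is essentially optimal: unless the Exponential Time Hypothesis fails, \textsc{Cleaning} cannot be solved in time $f(k)\cdot n^{o(k)}$, even for connected graphs of maximum degree three. We also prove that this case is \classW{1}-hard under parameterized reductions running in quasi-polynomial time.
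\end{abstract}

\section{Introduction}
In a graph editing problem, a given graph has to be brought to a desired form by few local operations. Usually the desired form is a fixed property. For example, Cai~\cite{Cai96} proved that editing to a class with finitely many forbidden induced subgraphs is \emph{fixed parameter tractable} (\classFPT) in the number of operations. In error-tolerant pattern matching, the desired form is instead a second graph that is part of the input.

If vertex deletion is the only operation, this is the \textsc{Induced Subgraph Isomorphism} problem. It is \classNP-hard even when the pattern is a path and the host is a cubic planar graph~\cite{GareyJ79}. When parameterized by the size of the pattern, it is \classFPT\ for hosts of bounded degree, see Cai, Chan and Chan~\cite{CaiCC06}. Many structural parameterizations of the non-induced variant were classified by Marx and Pilipczuk~\cite{MarxP14}. These results do not address the situation where the two graphs are large and almost the same. For this situation, Marx and Schlotter~\cite{MarxS09,MarxS13} studied the following problem:
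\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{Cleaning}\\
\begin{tabular}{ r l }
\textit{~~~~Instance:} & Graphs $G$ and $H$ with $|V(G)|\geq |V(H)|$.\\
\textit{Parameter:} & $k=|V(G)|-|V(H)|$.\\
\textit{Question:} & Is there $U\subseteq V(G)$ such that $G-U$ is isomorphic to $H$?\\
\end{tabular}
\end{boxedminipage}
\end{center}
D\'{\i}az and Thilikos~\cite{DiazT06} proved that it is \classFPT\ if $H$ is a grid. Marx and Schlotter gave \classFPT-algorithms for the cases when $H$ is a tree~\cite{MarxS09}, when both graphs are planar and $H$ is 3-connected~\cite{MarxS09}, and when both graphs are interval graphs~\cite{MarxS13}.

For $k=0$, \textsc{Cleaning} is \textsc{Graph Isomorphism}, and each of these algorithms extends a polynomial isomorphism test so that it tolerates $k$ errors. Graphs of bounded degree form another classical class with a polynomial isomorphism test, due to Luks~\cite{Luks82}. Running this test for every choice of $U$ solves \textsc{Cleaning} in time $n^{k+O(1)}$. To the best of our knowledge, it has remained open whether the problem is \classFPT\ for this class.

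We answer this question negatively, assuming the Exponential Time Hypothesis (ETH). In Section~\ref{sec:red} we show that $k$ deletions in a connected graph of maximum degree three can express a system of polynomial equations over $\F$ with $k$ blocks of variables. In Section~\ref{sec:lb} we deduce that, for such graphs, \textsc{Cleaning} has no algorithm with running time $f(k)\cdot n^{o(k)}$ unless ETH fails, and that it is \classW{1}-hard under quasi-polynomial parameterized reductions. The same bounds hold for editing one graph of maximum degree three into another by edge deletions, additions or contractions.

The difficulty in such a reduction is that $H$ is fixed. A deleted vertex is supposed to select one of many values, but all the choices have to leave the same graph behind. If this happens because the candidates are symmetric in $G$, the choice is immaterial. Hence we need many candidates that leave the same graph without being symmetric; such vertices are called \emph{pseudosimilar}, see the survey of Lauri~\cite{Lauri03}. The choice also has to be readable by the rest of the graph. We construct a gadget with a candidate for every $t\in\F^m$ and with a pair of output vertices for every monomial of degree at most $r$. The isomorphism that accompanies the choice of $t$ exchanges the two vertices of a pair exactly when the monomial equals one at $t$.

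Several ingredients are known. We add bits with the parity gadget of Cai, F\"urer and Immerman~\cite{CaiFI92}, in the way Tor\'an~\cite{Toran04} simulates addition gates by automorphisms. Arvind, Fuhlbr\"uck, K\"obler, Kuhnert and Rattan~\cite{ArvindFKKR16} proved hardness of the fixing number by splitting the variables of a formula into $k$ blocks and joining binary vectors to pairs of vertices that represent their coordinates. We split the variables likewise, and the lowest level of our gadget is a bounded-degree version of their graph. The removal of colors is in the style of Frucht~\cite{Frucht49}. The new part is the recursion in Section~\ref{sec:gadget}, which lets a single deletion produce non-linear functions of $t$.

\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent
{\bf Graphs.}
Graphs are finite, simple and undirected. A graph is \emph{subcubic} if its maximum degree is at most three, and a \emph{leaf} is a vertex of degree one. A graph $H$ is a \emph{minor} of $G$ if there are disjoint non-empty sets $B_x\subseteq V(G)$, $x\in V(H)$, each inducing a connected subgraph, such that $G$ has an edge between $B_x$ and $B_y$ whenever $xy\in E(H)$. In running times, $n$ is the number of vertices of the larger input graph.

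\medskip
\noindent
{\bf Colored digraphs.}
In a \emph{colored digraph} $D$, an arc is a triple $(u,v,i)$, where $u\neq v$ are its tail and head and $i$ is its color. An \emph{automorphism} of $D$ is a permutation of $V(D)$ that maps each arc to an arc of the same color. We call $D$ \emph{connected} if its underlying graph is connected. We call $D$ \emph{thin} if, for every vertex $v$ and every color $i$, at most two arcs of color $i$ leave $v$ and at most two enter $v$. The number of colors is not restricted.

\medskip
\noindent
{\bf Systems of equations.}
For $t\in\F^m$ and $I\subseteq\{1,\ldots,m\}$, we write $t^I=\prod_{i\in I}t_i$. Let $\mathcal{I}_r$ be the family of non-empty subsets of $\{1,\ldots,m\}$ of size at most $r$. Expanding the product $(p+t)^I$ shows that, for $p,t\in\F^m$ and $I\neq\emptyset$,
\begin{equation}\label{eq:expand}
\sum_{\emptyset\neq J\subsetneq I}p^{I\setminus J}\,t^J=(p+t)^I+p^I+t^I.
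\end{equation}
A \emph{$(k,m,r)$-system} has $k$ unknown vectors in $\F^m$, called \emph{blocks}. Each of its equations requires a sum of distinct monomials to be equal to a constant of $\F$. Here every monomial has the form $t^I$ for a block $t$ and a set $I\in\mathcal{I}_r$, and different monomials of an equation may use different blocks. The \emph{length} of the system is the number of equations plus the total number of occurrences of monomials.

\medskip
\noindent
{\bf Parameterized Complexity.}
A problem with input size $N$ and parameter $k$ is \classFPT\ if it has an algorithm with running time $f(k)\cdot N^{O(1)}$. We use the fact that \textsc{Clique}, parameterized by the size of the clique, is \classW{1}-complete~\cite{DowneyF95}. ETH asserts that, for some $\delta>0$, \textsc{3-Sat} with $N$ variables cannot be solved in time $O(2^{\delta N})$. More background can be found in~\cite{CyganFKLMPPS15}.

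\section{From polynomial equations to Cleaning}\label{sec:red}
This section is devoted to the proof of the following reduction.

\begin{theorem}\label{thm:red}
Given a $(k,m,r)$-system of length $\ell$, where $k,r\geq 1$ and $m\geq 2$, one can construct in time $2^{O(rm)}\cdot(k+\ell)^{O(1)}$ connected subcubic graphs $G$ and $H$ such that $|V(G)|-|V(H)|=|E(G)|-|E(H)|=k$ and
\begin{itemize}
\item[i)] if the system has a solution, then $H$ is isomorphic to $G-U$ for a set $U$ of $k$ leaves of $G$,
\item[ii)] if $H$ is a minor of $G$, then the system has a solution.
\end{itemize}
\end{theorem}

In particular, $(G,H)$ is a YES-instance of \textsc{Cleaning} exactly when the system has a solution.

\subsection{Preliminaries}
Our first lemma allows us to work with a single colored digraph and two sets of marked vertices.

\begin{lemma}\label{lem:encode}
Let $D$ be a connected thin digraph with colors $1,\ldots,\gamma$, where $\gamma\geq 1$, and let $M^-,M\subseteq V(D)$ satisfy $|M|-|M^-|=k\geq 0$. In time polynomial in $|V(D)|+\gamma$, one can construct connected subcubic graphs $G$ and $H$ such that $|V(G)|-|V(H)|=|E(G)|-|E(H)|=k$ and
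\begin{itemize}
\item[i)] if $D$ has an automorphism $\psi$ with $\psi(M^-)\subseteq M$, then $H$ is isomorphic to $G-U$ for a set $U$ of $k$ leaves of $G$,
\item[ii)] if $H$ is a minor of $G$, then $D$ has such an automorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L=2\gamma+3\geq 5$. We construct a graph $X$ as follows.
\begin{itemize}
\item For each $v\in V(D)$, construct a cycle $C_v=v^1\ldots v^Lv^1$, a triangle and a 4-cycle. Join $v^{L-2}$ to one vertex of the triangle, and $v^{L-1}$ to one vertex of the 4-cycle.
\item If an arc of color $i$ leaves $v$, add a vertex $\mathrm{out}(v,i)$ adjacent to $v^{2i-1}$. If an arc of color $i$ enters $v$, add a vertex $\mathrm{in}(v,i)$ adjacent to $v^{2i}$.
\item For each arc $(u,v,i)$, join $\mathrm{out}(u,i)$ and $\mathrm{in}(v,i)$ by a path with $L$ edges and new internal vertices. We call it an \emph{arc path}.
\end{itemize}
Since $D$ is connected and thin, $X$ is connected and all its degrees are two or three. The vertices $v^L$ have degree two. We obtain $G$ from $X$ by attaching a leaf to $v^L$ for each $v\in M$, and we obtain $H$ in the same way from $M^-$.

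An automorphism $\psi$ of $D$ induces an automorphism of $X$ that maps $v^L$ to $\psi(v)^L$. If $\psi(M^-)\subseteq M$, it extends to the leaves of $H$, and exactly $k$ leaves of $G$ remain outside the image. This proves i).

For ii), let the sets $B_x$ witness that $H$ is a minor of $G$. If $x\in V(X)$, then $x$ has degree at least two, so $B_x$ is not a single leaf of $G$. As $B_x$ is connected and the leaves are pairwise non-adjacent, $B_x$ contains a vertex of $X$. By counting, $B_x$ contains exactly one vertex $\varphi(x)$ of $X$, the map $\varphi$ is a permutation of $V(X)$, and the set assigned to a leaf of $H$ is a single leaf of $G$. For $x\in V(X)$, all the leaves in $B_x$ are adjacent to $\varphi(x)$, so each edge leaving $B_x$ is incident to $\varphi(x)$. Therefore $\varphi$ is an automorphism of $X$, and $\varphi(v^L)$ is adjacent to a leaf of $G$ for each $v\in M^-$.

A cycle that uses an edge of an arc path contains the whole path and has length more than $L$. Hence the cycles of length at most $L$ in $X$ are those from the first step, and $\varphi(C_v)=C_{\psi(v)}$ for a permutation $\psi$ of $V(D)$. On $C_v$, only $v^{L-2}$ has a neighbor on a triangle, and only $v^{L-1}$ has a neighbor on a 4-cycle. These two vertices are consecutive, so $\varphi(v^h)=\psi(v)^h$ for all $h$. In particular, $\psi(M^-)\subseteq M$. It also follows that the arc path of $(u,v,i)$ is mapped to a path with $L$ edges from $\mathrm{out}(\psi(u),i)$ to $\mathrm{in}(\psi(v),i)$ that avoids all the cycles $C_w$. Such a path is an arc path, so $(\psi(u),\psi(v),i)$ is an arc. Thus $\psi$ is an automorphism of $D$.
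\end{proof}

Next we describe how sums are represented. A \emph{bit} $z$ is a pair of vertices $z(0),z(1)$, and we say that $z(a)$ has \emph{value} $a\in\F$. Different bits are always disjoint. A \emph{type} of arity $q\geq 0$ is a list of $3q+1$ distinct colors, $\tau_0$ and $\tau_{j,1},\tau_{j,2},\tau_{j,3}$ for $j\in\{1,\ldots,q\}$. Let $u$ be a vertex, let $c\in\F$, and let $z_1,\ldots,z_q$ be distinct bits. We attach an \emph{adder} of this type with \emph{source} $u$, \emph{constant} $c$ and \emph{inputs} $z_1,\ldots,z_q$ as follows.
\begin{itemize}
\item Construct new bits $s_0,\ldots,s_q$ and an arc of color $\tau_0$ from $u$ to $s_0(c)$.
\item For $j\in\{1,\ldots,q\}$ and $a,b\in\F$, construct a new vertex $g_j(a,b)$ and arcs from it to $s_{j-1}(a)$, $z_j(b)$ and $s_j(a+b)$, of colors $\tau_{j,1}$, $\tau_{j,2}$ and $\tau_{j,3}$ respectively.
\end{itemize}
The bit $s_q$ is the \emph{result} of the adder. All our digraphs obey the following rule.

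\medskip
\noindent
{\bf Adder rule.} The colors of a type are used only in adders of this type. Distinct adders of the same type have distinct sources and, for every $j$, distinct $j$-th inputs.

\medskip
Under this rule, the colors of adders satisfy the condition in the definition of a thin digraph.

\begin{lemma}\label{lem:adder}
Let $A$ and $A'$ be adders of the same type in a colored digraph $D$, possibly $A=A'$, and denote the elements of $A'$ by primed letters. Let $e_1,\ldots,e_q\in\F$, and put $\sigma_j=c+c'+e_1+\ldots+e_j$ for $j\in\{0,\ldots,q\}$.
\begin{itemize}
\item[i)] The assignment $u\mapsto u'$, $z_j(b)\mapsto z_j'(b+e_j)$ extends to an isomorphism from $A$ to $A'$ that maps $s_q(a)$ to $s_q'(a+\sigma_q)$.
\item[ii)] If $\psi$ is an automorphism of $D$ such that $\psi(u)=u'$ and $\psi(z_j(0))$ has value $e_j$ for all $j$, then $\psi(s_q(c))=s_q'(c'+e_1+\ldots+e_q)$.
\end{itemize}
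\end{lemma}

\begin{proof}
For i), map $s_j(a)$ to $s_j'(a+\sigma_j)$ and $g_j(a,b)$ to $g_j'(a+\sigma_{j-1},b+e_j)$. All the arcs are preserved, because $c+\sigma_0=c'$ and $\sigma_j=\sigma_{j-1}+e_j$.

For ii), we show by induction that $\psi(s_j(c))=s_j'(c+\sigma_j)$. For $j=0$, this holds since the only arc of color $\tau_0$ leaving $u'$ ends in $s_0'(c')$. Let $j\geq 1$ and $a=c+\sigma_{j-1}$. There is an arc of color $\tau_{j,1}$ from $\psi(g_j(c,0))$ to $s_{j-1}'(a)$, so $\psi(g_j(c,0))=g_j'(a,b)$ for some $b$. Following the arcs of color $\tau_{j,2}$, we get $\psi(z_j(0))=z_j'(b)$, i.e., $b=e_j$. Following the arcs of color $\tau_{j,3}$, we get $\psi(s_j(c))=s_j'(a+e_j)$, as required.
\end{proof}

\subsection{The selection gadget}\label{sec:gadget}
Fix $m\geq 2$. For $r\geq 1$, we define recursively a colored digraph $\Gamma_r$ with an \emph{output} bit $o_I$ for each $I\in\mathcal{I}_r$, and sets $M_r^-\subset M_r\subseteq V(\Gamma_r)$ that differ in exactly one vertex.

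The idea is to store the table of the function $p\mapsto p^I$ and to translate it by $t$. By~(\ref{eq:expand}), the entry at $p$ then changes by $t^I$ plus an error, and the error involves only monomials of $t$ of smaller degree. A copy of $\Gamma_{r-1}$ that has lost a marked vertex supplies these monomials and cancels the error.

\medskip
\noindent
{\bf Construction of $\Gamma_r$.}
\begin{itemize}
\item If $r\geq 2$, construct disjoint copies $\Gamma^x$ of $\Gamma_{r-1}$ for $x\in\F^m$, all with the same colors. Denote the outputs of $\Gamma^x$ by $o_J^x$.
\item Construct a vertex $u_p$ for each $p\in\F^m$.
\item For each $I\in\mathcal{I}_r$, fix an order of the set
$$Q_I=\{(d,J)\mid d\in\F^m,\ \emptyset\neq J\subsetneq I,\ d^{I\setminus J}=1\}$$
and take a type of arity $|Q_I|$ with new colors. For each $p\in\F^m$, attach an adder $A_{I,p}$ of this type with source $u_p$, constant $p^I$, and inputs $o_J^{p+d}$ for $(d,J)\in Q_I$ in the fixed order. Denote its result by $y_{I,p}$.
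\item For each $I\in\mathcal{I}_r$, construct a bit $y_{I,w}$ for every binary word $w$ of length less than $m$. Regard the vectors of $\F^m$ as words of length $m$. Using one new color for $I$, add the arcs from $y_{I,w0}(a)$ and $y_{I,w1}(a)$ to $y_{I,w}(a)$ for all such $w$ and all $a\in\F$. We call them the \emph{tree arcs} of $I$. Let $o_I=y_{I,w}$ for the empty word $w$.
\item Set $M_1=\{u_0\}$ and $M_1^-=\emptyset$. For $r\geq 2$, let $M_r$ be the union of the copies of $M_{r-1}$ in all $\Gamma^x$. Define $M_r^-$ in the same way, except that in $\Gamma^0$ we take the copy of $M_{r-1}^-$.
\end{itemize}
If $|I|=1$, then $Q_I=\emptyset$, so the construction makes sense for $r=1$. The adder rule holds, because for a fixed pair $(d,J)$ the bits $o_J^{p+d}$ are distinct for distinct $p$.

\begin{lemma}\label{lem:size}
The digraph $\Gamma_r$ is thin and connected. It has $2^{O(rm)}$ vertices and colors, and can be constructed in time $2^{O(rm)}$.
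\end{lemma}

\begin{proof}
At most one tree arc of $I$ leaves a vertex and at most two enter it. Together with the adder rule, this shows that $\Gamma_r$ is thin. As $|\mathcal{I}_r|\leq 2^m$ and $|Q_I|\leq 2^{2m}$, we add $O(2^{4m})$ vertices, arcs and colors to at most $2^m$ copies of $\Gamma_{r-1}$. This gives the bounds.

For each $i$, there is a directed path from $u_p$ to $o_{\{i\}}(p_i)$. Hence $u_p$ and $u_{p'}$ are in the same component if $p$ and $p'$ agree in some coordinate. Since $m\geq 2$, all the vertices $u_p$ are in one component $K$. It contains both vertices of each $o_{\{i\}}$, and so all the bits $y_{\{i\},w}$. This settles the case $r=1$. If $|I|\geq 2$, then $A_{I,p}$ has an input and is therefore connected, so $K$ contains these adders and all the bits $y_{I,w}$. Finally, each $\Gamma^x$ is connected by induction and contains an input of $A_{\{1,2\},x+d}$ for $d=(1,\ldots,1)$.
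\end{proof}

The next lemma shows that every vector $t$ can be selected.

\begin{lemma}\label{lem:complete}
For every $t\in\F^m$, there is an automorphism $\alpha$ of $\Gamma_r$ such that $\alpha(M_r^-)\subseteq M_r$ and $\alpha(o_I(a))=o_I(a+t^I)$ for all $I\in\mathcal{I}_r$ and $a\in\F$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $\alpha(u_p)=u_{p+t}$. If $r\geq 2$, let $\beta$ be the automorphism of $\Gamma_{r-1}$ given by the lemma for the same $t$. We map $\Gamma^0$ to $\Gamma^t$ by $\beta$, and for $x\neq 0$ we map $\Gamma^x$ to $\Gamma^{x+t}$ by the identity of $\Gamma_{r-1}$. Then $\alpha(M_r^-)\subseteq M_r$. For $r=1$ this inclusion is trivial.

Consider an adder $A_{I,p}$. Its input $o_J^{p+d}$ is mapped to $o_J^{p+t+d}$, which is the corresponding input of $A_{I,p+t}$. The values are shifted by $t^J$ if $d=p$, and are unchanged otherwise. For $\emptyset\neq J\subsetneq I$, the pair $(p,J)$ is in $Q_I$ if and only if $p^{I\setminus J}=1$. Hence the sum of the shifts over all the inputs is the left-hand side of~(\ref{eq:expand}). The constants of the two adders are $p^I$ and $(p+t)^I$. By Lemma~\ref{lem:adder}~i) and~(\ref{eq:expand}), we can extend $\alpha$ so that it maps $A_{I,p}$ isomorphically to $A_{I,p+t}$, with
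$$\alpha(y_{I,p}(a))=y_{I,p+t}(a+t^I).$$
This shift does not depend on $p$. For a word $w$ of length $j<m$, we set $\alpha(y_{I,w}(a))=y_{I,w+(t_1,\ldots,t_j)}(a+t^I)$. Then the tree arcs are preserved, and $\alpha$ is an automorphism with the required action on the outputs.
\end{proof}

Now we prove that the outputs cannot be moved in any other way.

\begin{lemma}\label{lem:sound}
Let $\psi$ be an automorphism of $\Gamma_r$.
\begin{itemize}
\item[i)] If $\psi(M_r^-)\subseteq M_r$, then there is $t\in\F^m$ such that $\psi(o_I(0))=o_I(t^I)$ for all $I\in\mathcal{I}_r$.
\item[ii)] If $\psi(M_r)\subseteq M_r$, then $\psi(o_I(0))=o_I(0)$ for all $I\in\mathcal{I}_r$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove both claims by induction on $r$. The vertices $u_p$ are exactly the tails of the arcs of color $\tau_0$ for the type of $I=\{1\}$. Therefore $\psi(u_p)=u_{\pi(p)}$ for a permutation $\pi$ of $\F^m$. Let $t=\pi(0)$.

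Suppose that $r\geq 2$. By Lemma~\ref{lem:size}, the copies $\Gamma^x$ are the components of the subdigraph formed by the arcs with the colors of $\Gamma_{r-1}$. Hence $\psi$ maps each copy onto a copy. Call $\Gamma^x$ \emph{intact} if $\psi$ maps its copy of $M_{r-1}$ into $M_r$. If $\Gamma^x$ is intact, then by ii) for $r-1$, the vertex $\psi(o_J^x(0))$ has value $0$ for all $J\in\mathcal{I}_{r-1}$.

Now let $r\geq 1$, and suppose that all the inputs of $A_{I,p}$, if there are any, lie in intact copies. Lemma~\ref{lem:adder}~ii) gives $\psi(y_{I,p}(p^I))=y_{I,\pi(p)}(\pi(p)^I)$. Following $m$ tree arcs of $I$ from both vertices, we obtain
\begin{equation}\label{eq:table}
\psi(o_I(p^I))=o_I(\pi(p)^I).
\end{equation}

To prove i), observe that all the copies $\Gamma^x$ with $x\neq 0$ are intact. If $(d,J)\in Q_I$, then $d\neq 0$, since $I\setminus J\neq\emptyset$ and $d^{I\setminus J}=1$. Thus $A_{I,0}$ has no input in $\Gamma^0$, and~(\ref{eq:table}) holds for $p=0$. This is the claim.

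To prove ii), it suffices by i) to show that $t=0$. For $r=1$, this holds because $M_1=\{u_0\}$. Let $r\geq 2$. All the copies are intact, so~(\ref{eq:table}) holds for all $p$ and $I$. Since $p^I$ takes both values, $\psi$ maps the bit $o_I$ onto itself, and by i) it shifts the values by $t^I$. Now~(\ref{eq:table}) says that
$$\pi(p)^I=p^I+t^I\qquad\text{for all }p\in\F^m\text{ and }I\in\mathcal{I}_r.$$
The sets $I$ of size one give $\pi(p)=p+t$. For $I=\{i,j\}$ with $i\neq j$, we then get $(p_i+t_i)(p_j+t_j)=p_ip_j+t_it_j$, that is, $p_it_j+p_jt_i=0$. Taking $p_i=1$ and $p_j=0$ gives $t_j=0$. As $m\geq 2$, this applies to every $j$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
From the given system we construct a colored digraph $D$ and sets $M^-,M\subseteq V(D)$.
\begin{itemize}
\item For each block, construct a copy of $\Gamma_r$, using disjoint sets of colors for different blocks. Include its copy of $M_r^-$ in $M^-$ and its copy of $M_r$ in $M$. The output $o_I$ of the gadget of a block $t$ \emph{represents} the monomial $t^I$.
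\item Construct a vertex $u$. For each block, add two arcs of one new color from $u$ to the two vertices of the output $o_{\{1\}}$ of its gadget.
\item For each equation, take a type with new colors and attach an adder with source $u$ and constant $0$, whose inputs represent the monomials of the equation. If $s$ is the result of the adder and $c$ is the right-hand side of the equation, include $s(0)$ in $M^-$ and $s(c)$ in $M$.
\end{itemize}
By Lemma~\ref{lem:size}, $D$ is thin and connected and can be constructed within the claimed time. Also $|M|-|M^-|=k$. We obtain $G$ and $H$ from Lemma~\ref{lem:encode}. It is left to show that the system has a solution if and only if $D$ has an automorphism $\psi$ with $\psi(M^-)\subseteq M$.

Suppose that we have a solution. Let $\psi$ fix $u$ and act on the gadget of each block as in Lemma~\ref{lem:complete}, for the value of this block. Each output is mapped onto itself, so the arcs from the second step are preserved. In the adder of an equation, the shifts of the inputs add up to the value of the left-hand side, which is $c$. By Lemma~\ref{lem:adder}~i), $\psi$ extends to this adder and maps $s(0)$ to $s(c)$. Hence we get an automorphism with $\psi(M^-)\subseteq M$.

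Conversely, let $\psi$ be such an automorphism. Because of the colors, it fixes $u$ and maps the gadget of each block onto itself. We assign to each block the vector given by Lemma~\ref{lem:sound}~i). Consider an equation, and let $a$ be the value of its left-hand side under this assignment. By Lemma~\ref{lem:adder}~ii), $\psi(s(0))=s(a)$. Since $s(0)\in M^-$ and $s(c)$ is the only vertex of $s$ in $M$, we have $a=c$. Thus all the equations are satisfied.
\end{proof}

\section{Lower bounds for Cleaning}\label{sec:lb}
We apply Theorem~\ref{thm:red} twice, first for $r=2$ and then for $r=m$. The first application needs the following consequence of the Sparsification Lemma of Impagliazzo, Paturi and Zane.

\begin{theorem}[\cite{ImpagliazzoPZ01}]\label{thm:IPZ}
Unless ETH fails, there is $\varepsilon>0$ such that \textsc{3-Sat} for formulas with $\mu$ clauses cannot be solved in time $2^{\varepsilon\mu}\cdot\mu^{O(1)}$.
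\end{theorem}

This leads to our main result.

\begin{theorem}\label{thm:eth}
Unless ETH fails, \textsc{Cleaning} cannot be solved in time $f(k)\cdot n^{o(k)}$ for any function $f$, even if both input graphs are connected and subcubic. In particular, it is not \classFPT\ for these graphs.
\end{theorem}

\begin{proof}
Consider a 3-CNF formula with $\mu\geq 1$ clauses. By repeating literals, we may assume that each clause has exactly three of them. For each clause we introduce four variables $x_1,x_2,x_3,x_4$ over $\F$, where for $i\leq 3$ the value $x_i=1$ means that the $i$-th literal is false. We write the equations
$$x_1x_2+x_4=0\qquad\text{and}\qquad x_3x_4=0.$$
They can be satisfied by a choice of $x_4$ if and only if $x_1x_2x_3=0$. For any two occurrences of the same Boolean variable, represented by $x$ and $x'$, we write $x+x'=0$ if they have the same sign and $x+x'=1$ otherwise. The equations have a solution exactly when the formula is satisfiable.

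Let $k\geq 1$. Split the clauses into $k$ groups of size at most $\lceil\mu/k\rceil$, and form a block from the variables of each group, padded with unused variables to length $m=4\lceil\mu/k\rceil$. We obtain a $(k,m,2)$-system of length $O(\mu^2)$. Theorem~\ref{thm:red} turns it into an equivalent instance of \textsc{Cleaning} with parameter $k$. The construction time and the number of vertices are at most $2^{C\mu/k}(\mu+k)^C$ for an absolute constant $C$.

Suppose that the problem can be solved in time $f(k)\cdot n^{g(k)}$, where $g(k)=o(k)$ and, without loss of generality, $g(k)\geq 1$. Given $\varepsilon>0$, fix $k$ with $Cg(k)/k\leq\varepsilon$. For this constant $k$, we decide satisfiability in time $2^{\varepsilon\mu}\cdot\mu^{O(1)}$. By Theorem~\ref{thm:IPZ}, ETH fails.
\end{proof}

With monomials of high degree, a block can be restricted to an arbitrary set of vectors. This gives hardness under an assumption about \classW{1} alone.

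\begin{theorem}\label{thm:w1}
Given an $N$-vertex graph $F$ and an integer $h\geq 2$, one can construct in time $2^{O(\log^2N)}\cdot h^{O(1)}$ an instance of \textsc{Cleaning} with connected subcubic graphs and $k=\binom{h}{2}$ that is a YES-instance if and only if $F$ has a clique of size $h$. Consequently, if \textsc{Cleaning} is \classFPT\ for these graphs, then every problem in \classW{1} can be solved in time $f(\kappa)\cdot 2^{O(\log^2N)}$ for some function $f$, where $N$ is the input size and $\kappa$ is the parameter.
\end{theorem}

\begin{proof}
We may assume that $N\geq 2$. Let $b=\lceil\log_2N\rceil$, and identify the vertices of $F$ with distinct vectors of $\F^b$. Consider the function on $\F^b\times\F^b$ that equals one exactly on the pairs of adjacent vertices. It is given by a multilinear polynomial $P$, whose coefficients can be computed by interpolation in time polynomial in $N$.

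For $1\leq i<j\leq h$, we take a block $(x_{ij},x_{ji})\in\F^b\times\F^b$ and write the equation $P(x_{ij},x_{ji})=1$, with the constant term moved to the right-hand side. For all pairwise distinct $i,j,j'$, we write $b$ linear equations expressing $x_{ij}=x_{ij'}$. In a solution, $x_{ij}$ depends only on $i$, and the resulting $h$ vectors are pairwise adjacent vertices of $F$. Conversely, a clique of size $h$ gives a solution. We have a $(\binom{h}{2},2b,2b)$-system of length $(hN)^{O(1)}$, and the first claim follows from Theorem~\ref{thm:red}. The second claim follows by composing this reduction with a parameterized reduction to \textsc{Clique}.
\end{proof}

\subsection{Other editing operations}
Let $S$ be a non-empty subset of
$$\{\text{vertex deletion},\ \text{edge deletion},\ \text{edge addition},\ \text{edge contraction}\}.$$
The \textsc{Editing to a Given Graph} problem asks, for graphs $G_1,G_2$ and a parameter $k$, whether at most $k$ operations from $S$ can make $G_1$ isomorphic to $G_2$. For subcubic graphs, exhaustive search combined with the algorithm of Luks~\cite{Luks82} takes time $n^{O(k)}$.

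\begin{corollary}\label{cor:ops}
For every such $S$, \textsc{Editing to a Given Graph} cannot be solved in time $f(k)\cdot n^{o(k)}$ for subcubic graphs unless ETH fails. Moreover, \textsc{Clique} reduces to it with the bounds of Theorem~\ref{thm:w1}.
\end{corollary}

\begin{proof}
Let $G$ and $H$ be the graphs from Theorem~\ref{thm:red}, and let $H^+$ be $H$ together with $k$ isolated vertices. It is enough to give an instance with parameter $k$ that is equivalent to the system.

If $S$ contains vertex deletion or edge contraction, we take $(G,H,k)$. If the system has a solution, we delete the $k$ leaves of $U$ or contract their edges. Conversely, $H$ has $k$ fewer vertices than $G$, so every operation used is a vertex deletion or a contraction, and $H$ is a minor of $G$.

Otherwise, if $S$ contains edge deletion, we take $(G,H^+,k)$. If the system has a solution, we delete the edges incident to $U$. Conversely, $H^+$ has $k$ fewer edges than $G$, so every operation used is an edge deletion, and $H$ is isomorphic to a subgraph of $G$. If $S$ consists of edge addition only, we take $(H^+,G,k)$ and reverse the operations.
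\end{proof}

\section{Conclusion}
Assuming ETH, trying all sets of $k$ vertices is optimal for \textsc{Cleaning} on graphs of bounded degree, up to a constant factor in the exponent. Thus a polynomial isomorphism test for a graph class need not extend to an \classFPT-algorithm that tolerates $k$ errors. It matters that our graphs are not regular. If $G$ is cubic, the neighbors of the deleted vertices are visible in $H$ as the at most $3k$ vertices of degree less than three. Then it suffices to try the $2^{O(k\log k)}$ ways to restore the deleted vertices and to test each of them for isomorphism.

The reduction in Theorem~\ref{thm:w1} takes quasi-polynomial time, since each increase of the degree of the monomials multiplies the size of the gadget by $2^m$. We have not proved \classW{1}-hardness under ordinary parameterized reductions, and we leave it open for graphs of bounded degree. Our construction also says nothing about planar graphs, and it would be interesting to know whether \textsc{Cleaning} is \classFPT\ for arbitrary planar $G$ and $H$.

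\end{document}
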